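\documentclass[pra,twocolumn,aps,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vd}{V_{\mathrm d}}
\newcommand{\Vb}{V_{\mathrm b}}

\begin{document}

\title{Inevitability of entanglement sudden death: a flux point of view}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological classification of Zhou and Joynt tells when entanglement sudden death is allowed. We determine when it is forced. For any number of parties of any finite dimensions, every continuous family of quantum channels that starts at the identity produces sudden death on an open set of initial states, unless it consists of local unitaries. Nothing is assumed about the limiting state, the memory of the environment or the locality of the noise. The bipartite case proves a conjecture of Drumond, Duarte, Terra Cunha and Nemes, which was known for unitary dynamics and for unital dynamics of two qubits. The result also holds for genuine multipartite entanglement. Near the local unitaries, the volume of states that a channel disentangles is bounded above and below by multiples of its distance from them. The proof rests on the flux of states through the boundary of the separable set, which we show to be positive for every dissipative generator. For two qubits we compute it exactly: under a channel $\Lambda$ near the identity, the fraction of states that lose their entanglement exceeds the fraction that acquire some by $(4/33)\ln(1/\det\Lambda)$ to leading order.
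\end{abstract}

\maketitle

\section{introduction}

Entanglement is a basic resource of quantum information processing \cite{Horodecki09}, and noise consumes it. In some models it decays only asymptotically, which is known as half-life (HL) behavior. In others it reaches zero at a finite time. This is entanglement sudden death (ESD) \cite{Zyczkowski01,YuEberly}, and it has been observed in the laboratory \cite{Almeida07}.

The origin of ESD is geometric. The set $S$ of separable states has interior points \cite{Zyczkowski98}, so a trajectory that converges to one of them must enter $S$ at a finite time \cite{TerraCunha}. Zhou and Joynt \cite{ZhouJoynt} sorted entanglement evolutions into four categories, two of HL type and two of ESD type. They related the categories to the limiting state, the memory of the environment, and the dynamical subspace $D$ filled by the trajectories of a model. Their main criterion is that all four categories are \emph{possible} when $\dim D\cap S=\dim D$; see also Ref.~\cite{ZhouChern}. This condition always holds if all initial states are admitted. It leaves open whether a given dynamics actually produces ESD.

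That question has been answered for several families of models. ESD occurs for almost all couplings of two qubits to independent Markovian baths at zero temperature \cite{Fanchini}. It occurs in a size-independent time under generic local dissipation with a full-rank steady state \cite{GongAshida}, and it has been argued to be typical for all forms of multipartite entanglement \cite{Parez}. A channel on one party that keeps all entanglement with an ancilla alive must be unitary \cite{Lami}. Drumond, Duarte, Terra Cunha and Nemes \cite{DDTN} conjectured the general answer: a continuous family of channels on a finite-dimensional bipartite system, starting at the identity, is free of ESD if and only if it consists of local unitaries. They proved this for unitary dynamics and for unital dynamics of two qubits. To our knowledge the other cases have remained open, even for general Lindblad equations of two qubits.

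The aim of this paper is to prove the conjecture, to extend it to any number of parties and to other kinds of entanglement, and to make it quantitative. The idea is to count states instead of following one trajectory. The net flux of states into $S$ is linear in the generator and invariant under local unitaries. We may therefore average the generator over local unitaries, and the average is a noise whose effect has a definite sign.

In Sec.~\ref{sec:two} we state the main results, develop the flux argument, and complete it for two qubits, where the flux has a closed form. In Sec.~\ref{sec:N} we supply the one further ingredient needed for $N$ parties and obtain a criterion for permanent death. Sec.~\ref{sec:summary} is a summary.

\section{two-qubit case}
\label{sec:two}

\subsection{state space and entanglement categories}

Two qubits are the main example of this section. Since the same formulas are needed later, we write them for $N\ge2$ parties of dimensions $d_i\ge2$, with $d=\prod_i d_i$ and $m=d^2-1$. In the polarization vector representation,
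\begin{equation}
\rho=\frac1d\Big(I+\sum_{a=1}^{m}n_a\sigma_a\Big),
\end{equation}
where the $\sigma_a$ are traceless and Hermitian and $\Tr\sigma_a\sigma_b=d\,\delta_{ab}$. We identify $\rho$ with $\vec n\in\mathbb R^m$. The state space $M$ is a convex body whose interior consists of the full-rank states. The fully separable states form a convex body $S\subset M$ with the origin in its interior. Volume means Lebesgue measure in $\mathbb R^m$, which is the Hilbert--Schmidt measure up to a constant.

An \emph{entanglement class} is a closed convex set $K$ with $S\subset K\subsetneq M$ whose cone
\[
C=\{s\rho:\ s\ge0,\ \rho\in K\}
\]
is invariant under $\rho\mapsto Q\rho Q^\dagger$ for all invertible $Q=Q_1\otimes\dots\otimes Q_N$. Examples are $S$ itself, the states with positive partial transpose (PPT) across a fixed cut, the biseparable states, and the bipartite states of Schmidt number at most $k<\min_i d_i$. We fix a class $K$ and call the states outside it \emph{entangled}. For two qubits we take $K=S$, which is also the PPT set \cite{PPT}.

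A channel $\Lambda$ is a completely positive trace-preserving map. It acts affinely on $\vec n$, and linearly if it is unital. A \emph{dynamics} is a continuous family of channels $\Lambda_t$, $t\ge0$, with $\Lambda_0=\id$. For an entangled initial state let $T_0=\{t:\Lambda_t\vec n\in K\}$. As in Ref.~\cite{ZhouJoynt}, the evolution is of HL type if $T_0$ has measure zero: category $\mathcal A$ if $T_0$ is empty, and $\mathcal B$ otherwise. It is of ESD type if $T_0$ has positive measure: category $\mathcal E$ if $T_0$ is a half-line, and $\mathcal O$ if entanglement revives. We do not require the trajectory to converge.

The \emph{death set} of a channel is
\[
\{\vec n\in M\setminus K:\ \Lambda\vec n\in\Int K\},
\]
and its \emph{birth set} is $\{\vec n\in K:\Lambda\vec n\notin K\}$. Let $\Vd(\Lambda)$ and $\Vb(\Lambda)$ be their volumes divided by $\vol M$. The death set is open in $M$. If it is not empty, it has positive volume and contains full-rank states.

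Let $G$ be the compact group of unitary channels that map $K$ onto itself, and let $\mathfrak g$ be its Lie algebra. The group contains the local unitaries. For separable or biseparable states, and for PPT states of two parties, the local unitaries form its whole identity component (Lemma~\ref{lem:sym}). We put
\begin{equation}
\delta(\Lambda)=\min_{\mathcal U\in G}\|\Lambda-\mathcal U\|,
\end{equation}
using the Frobenius norm of linear maps on Hermitian matrices. The main results are the following.

\begin{theorem}
\label{thm:linear}
For every entanglement class there are constants $c_1,c_2,\delta_0>0$ such that every channel with $\delta(\Lambda)\le\delta_0$ satisfies
\begin{equation}
c_1\,\delta(\Lambda)\le\Vd(\Lambda)\le c_2\,\delta(\Lambda).
\label{eq:linear}
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:main}
Let $\Lambda_t$ be a dynamics. If $\Lambda_t\in G$ for all $t$, every entangled state stays entangled. Otherwise let $t_*=\inf\{t:\Lambda_t\notin G\}$. For every $\eta>0$ there are a nonempty open set of entangled states and a nonempty open time interval in $(t_*,t_*+\eta)$ throughout which all these states lie in $\Int K$.

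In particular, for $K=S$ a dynamics is free of ESD if and only if every $\Lambda_t$ is a local unitary.
\end{theorem}

For $N=2$ the last sentence is the conjecture of Ref.~\cite{DDTN}. Topologically, Theorem~\ref{thm:linear} implies that the local unitaries form a connected component of the set of channels that disentangle no open set of states.

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:linear}]
The first assertion is clear. Suppose $t_*<\infty$. Since $G$ is closed and $\Lambda_0\in G$, we have $\Lambda_{t_*}\in G$. By continuity there is $t\in(t_*,t_*+\eta)$ with $0<\delta(\Lambda_t)\le\delta_0$. By Eq.~\eqref{eq:linear} some full-rank entangled $\vec n$ has $\Lambda_t\vec n\in\Int K$. These conditions persist on a neighborhood of $(t,\vec n)$. Finally, a dynamics that stays in $G$ stays in its identity component, and Lemma~\ref{lem:sym} applies.
\end{proof}

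Thus, when all initial states are admitted, ESD is forced by anything other than a symmetry. If the evolution from any time to any later time preserves $K$, as it does for local Markovian noise, the death is permanent and the category is $\mathcal E$. The bouncing category $\mathcal B$, in contrast, is negligible for all time-local master equations with a continuous generator.

\begin{proposition}
\label{prop:B}
If every $\Lambda_t$ is invertible as a linear map, the initial states in category $\mathcal B$ have zero volume.
\end{proposition}

\begin{proof}
Let $O=\bigcup_t\Lambda_t^{-1}(\Int K)$, an open subset of $\mathbb R^m$. For states in $O$ the set $T_0$ contains an interval. A state $\vec n$ in category $\mathcal B$ therefore lies outside $O$, but inside some convex body $\Lambda_t^{-1}K$ whose interior is contained in $O$. That interior fills a fixed positive fraction of every small ball around $\vec n$. So $\vec n$ belongs to the complement of $O$ without being a density point of it. By the Lebesgue density theorem such points form a null set.
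\end{proof}

\subsection{flux through the boundary}

The generators of semigroups of channels are the Lindblad generators \cite{GKSL},
\begin{equation}
L\rho=-i[H,\rho]+\sum_k\Big(J_k\rho J_k^\dagger-\tfrac12\{J_k^\dagger J_k,\rho\}\Big),
\label{eq:L}
\end{equation}
where the $J_k$ can be taken traceless. We call $L$ \emph{Hamiltonian} if all $J_k$ vanish, and write $L\vec n$ for the velocity of the polarization vector. The trace of $L$ as a linear map is
\begin{equation}
\Tr L=-d\sum_k\Tr J_k^\dagger J_k .
\label{eq:trace}
\end{equation}
These generators describe all channels near $G$, whether or not the dynamics is Markovian.

\begin{lemma}
\label{lem:blow}
Let $\Lambda_j$ be channels with $0<\epsilon_j=\delta(\Lambda_j)\to0$. After composing them on the left with elements of $G$ and passing to a subsequence,
\begin{equation}
\Lambda_j=\id+\epsilon_jL+o(\epsilon_j),
\label{eq:expand}
\end{equation}
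where $L$ is a Lindblad generator and $L\notin\mathfrak g$. The composition does not change $\delta$, $\Vd$, $\Vb$ or the determinant.
\end{lemma}

\begin{proof}
Elements of $G$ preserve $K$ and act on Hermitian matrices as rotations. This gives the last sentence, and lets us assume that $\id$ is a point of $G$ nearest to $\Lambda_j$. Then $L_j=(\Lambda_j-\id)/\epsilon_j$ has norm one. It is orthogonal to every $X\in\mathfrak g$, because $\|\Lambda_j-e^{sX}\|^2$ is minimal at $s=0$. A subsequence converges to some $L\perp\mathfrak g$ of norm one, so $L\notin\mathfrak g$. For $t\ge0$ the map $e^{tL_j}$ is a Poisson mixture of powers of $\Lambda_j$. Hence the limit $e^{tL}$ is a channel.
\end{proof}

Let $g(\vec n)=\inf\{s>0:\vec n\in sK\}$ be the gauge of $K$, and let $g_M\le g$ be that of $M$. Both functions are convex, Lipschitz and positively homogeneous. They are therefore differentiable along almost every ray from the origin. In the direction of a unit vector $\vec u$, the boundaries of $K$ and $M$ lie at distances $r=1/g(\vec u)$ and $r_M=1/g_M(\vec u)$. The set of directions
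\[
\Omega=\{\vec u:\ r(\vec u)<r_M(\vec u)\}
\]
is open and nonempty. It parametrizes the part of the boundary of $K$ that faces the entangled states. With $\vec n=r\vec u$ define
\begin{equation}
f_L(\vec u)=-\nabla g(\vec n)\cdot L\vec n,\qquad
d\omega=\frac{r^m\,d\vec u}{\vol M},
\end{equation}
where $d\vec u$ is the surface measure on the unit sphere. The function $f_L$ is bounded, and it is positive where the flow enters $K$. The inward, outward and net fluxes are
\begin{equation}
F_\pm(L)=\int_\Omega(f_L)_\pm\,d\omega,\qquad F=F_+-F_-,
\end{equation}
where $x_\pm=\max\{\pm x,0\}$.

\begin{lemma}
\label{lem:flux}
If channels $\Lambda_j$ satisfy Eq.~\eqref{eq:expand} for some positive $\epsilon_j\to0$, then
\begin{equation}
\frac{\Vd(\Lambda_j)}{\epsilon_j}\to F_+(L),\qquad
\frac{\Vb(\Lambda_j)}{\epsilon_j}\to F_-(L).
\end{equation}
\end{lemma}

\begin{proof}
Put $R=2\max r_M$. The function $s\mapsto g(\Lambda_j(s\vec u))$ is convex. It equals $s/r+O(\epsilon_j)$ uniformly in $\vec u$ and $s\in[0,R]$. For large $j$ it therefore takes the value $1$ at a single point $r_j(\vec u)>0$, being smaller before and larger after. Moreover $r_j-r=O(\epsilon_j)$ uniformly.

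If $g$ is differentiable at $\vec n=r\vec u$, then $\nabla g(\vec n)\cdot\vec u=1/r$ by homogeneity, and
\[
1=g(\Lambda_j(r_j\vec u))=1+\frac{r_j-r}{r}-\epsilon_jf_L(\vec u)+o(\epsilon_j).
\]
Hence, boundedly and almost everywhere,
\begin{equation}
\frac{r_j^m-r^m}{m\,\epsilon_j}\to r^mf_L .
\label{eq:radial}
\end{equation}
In polar coordinates,
\begin{align*}
\Vd(\Lambda_j)&=\frac1{m\vol M}\int\big(\min\{r_j,r_M\}^m-r^m\big)_+\,d\vec u,\\
\Vb(\Lambda_j)&=\frac1{m\vol M}\int\big(r^m-r_j^m\big)_+\,d\vec u .
\end{align*}
The first integrand vanishes outside $\Omega$. At each point of $\Omega$ the minimum equals $r_j$ for large $j$. Dominated convergence gives the first limit.

For the second limit it remains to show that $f_L\ge0$ almost everywhere outside $\Omega$. There the nonnegative function $g-g_M$ vanishes, so
\begin{equation}
\nabla g=\nabla g_M\quad\text{for almost all }\vec u\notin\Omega .
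\label{eq:grad}
\end{equation}
Since $\Lambda_j$ preserves $M$, we have $g_M(\Lambda_j\vec n)\le1=g_M(\vec n)$. Thus $\nabla g_M(\vec n)\cdot L\vec n\le0$, as required.
\end{proof}

The net flux is linear in $L$, so it can be computed by twirling, the averaging technique of Ref.~\cite{Werner89}. Let $w_a$ be the tensor products of the generalized Pauli (Weyl) operators of the parties, with $w_0=I$. The support of $a$ is the set of parties on which $w_a$ is not the identity. For a nonempty set $A$ of parties, let $\Delta_A$ be the uniform mixture of the channels $\rho\mapsto w_a\rho w_a^\dagger$ with support $A$. It acts trivially outside $A$, and on each party $i\in A$ it acts as
\begin{equation}
X\mapsto\frac{d_i\,(\Tr X)\,I-X}{d_i^2-1}.
\label{eq:Delta}
\end{equation}
Expand $J_k=\sum_{a\ne0}c_{ka}w_a$ and put
\begin{equation}
\gamma_A=\sum_k\sum_{\operatorname{supp}a=A}|c_{ka}|^2,\qquad
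\varphi_A=F(\Delta_A-\id).
\end{equation}
The rates $\gamma_A\ge0$ all vanish exactly when $L$ is Hamiltonian. The numbers $\varphi_A$ depend only on $K$.

\begin{lemma}
\label{lem:twirl}
Every Lindblad generator satisfies
\begin{equation}
F(L)=\sum_{A\ne\emptyset}\gamma_A\,\varphi_A .
\label{eq:twirl}
\end{equation}
\end{lemma}

\begin{proof}
A local unitary $\mathcal U$ is a rotation of $\mathbb R^m$ that preserves $K$ and $M$. Thus $F(\mathcal UL\mathcal U^{-1})=F(L)$. By linearity $F(L)=F(\bar L)$, where $\bar L$ is the Haar average of $\mathcal UL\mathcal U^{-1}$.

We may average first over the Weyl operators. Conjugation by $w_b$ multiplies $w_a$ by a character of $b$, and different $a$ give different characters. This average removes the commutator and all cross terms in Eq.~\eqref{eq:L}, and leaves
\[
\rho\mapsto\sum_{a\ne0}\sum_k|c_{ka}|^2\,(w_a\rho w_a^\dagger-\rho).
\]
Next, the unitary group of a party acts irreducibly on its traceless matrices. By Schur's lemma, the Haar average turns conjugation by one nontrivial Weyl operator of that party into the uniform mixture over all of them. Therefore $\bar L=\sum_A\gamma_A(\Delta_A-\id)$.
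\end{proof}

\subsection{rate of sudden death}

For two qubits, and more generally for PPT states, the flux can be evaluated with a reflection. Szarek, Bengtsson and \.Zyczkowski \cite{Szarek06} used the same reflection to halve the surface area of the PPT body.

\begin{theorem}
\label{thm:ppt}
Let $K$ be the set of states that are PPT across a fixed cut, and let $p=\vol K/\vol M$. Then every Lindblad generator satisfies
\begin{equation}
F(L)=-\frac p2\Tr L .
\label{eq:Fppt}
\end{equation}
Uniformly over channels, as $\delta(\Lambda)\to0$,
\begin{equation}
\Vd(\Lambda)-\Vb(\Lambda)=\frac p2\ln\frac1{\det\Lambda}+o(\delta(\Lambda)).
\label{eq:det}
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta$ be the partial transposition, an orthogonal involution of $\mathbb R^m$. Then $K=M\cap\theta M$ and $g=\max\{g_M,g_M\circ\theta\}$. The disjoint sets $\Omega$ and $\theta\Omega$ consist of the directions with $g_M\circ\theta>g_M$ and $g_M\circ\theta<g_M$, respectively. The remaining directions form a null set, because $\partial M\cap\theta(\partial M)$ has zero surface area \cite[Lemma~3]{Szarek06}.

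By Eq.~\eqref{eq:Delta}, $\bar L$ commutes with $\theta$. Hence $f_{\bar L}$ and $d\omega$ are $\theta$-invariant, and
\[
F(L)=F(\bar L)=\frac12\int f_{\bar L}\,d\omega ,
\]
where the integral extends over the whole sphere. Apply Eq.~\eqref{eq:radial} to $\Lambda_j=e^{\epsilon_j\bar L}$, for which
\[
\frac1m\int r_j^m\,d\vec u=\vol(\Lambda_j^{-1}K)=e^{-\epsilon_j\Tr\bar L}\vol K .
\]
This gives $\int f_{\bar L}\,d\omega=-p\Tr\bar L=-p\Tr L$, which proves Eq.~\eqref{eq:Fppt}.

Along a sequence as in Lemma~\ref{lem:blow} we have $\ln\det\Lambda_j=\epsilon_j\Tr L+o(\epsilon_j)$, so Lemma~\ref{lem:flux} gives Eq.~\eqref{eq:det} along it. Every sequence with $0<\delta(\Lambda_j)\to0$ has such a subsequence, so the estimate is uniform.
\end{proof}

For two qubits $p=8/33$. This value was conjectured by Slater \cite{Slater} and proved in Ref.~\cite{HuongKhoi}. The coefficient in Eq.~\eqref{eq:det} is then $4/33$. Equations~\eqref{eq:trace} and \eqref{eq:Fppt} also give $\varphi_A=p\,d^2/2$. In particular, for PPT states,
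\begin{equation}
\varphi_A>0\quad\text{for every nonempty }A.
\label{eq:pos}
\end{equation}
This inequality is the only further property of $K$ needed for Theorem~\ref{thm:linear}. Proposition~\ref{prop:pos} below establishes it for every entanglement class.

\begin{proof}[Proof of Theorem~\ref{thm:linear}, given Eq.~\eqref{eq:pos}]
If the theorem fails, there are channels with $0<\delta(\Lambda_j)\to0$ for which $\Vd/\delta$ tends to $0$ or to $\infty$. By Lemmas~\ref{lem:blow} and \ref{lem:flux}, along a subsequence this ratio tends to the finite number $F_+(L)$ for a Lindblad generator $L\notin\mathfrak g$. It suffices to show that $F_+(L)=0$ implies $L\in\mathfrak g$.

Let $F_+(L)=0$. Then
\[
0\ge-F_-(L)=F(L)=\sum_A\gamma_A\varphi_A\ge0 .
\]
By Eq.~\eqref{eq:pos} all $\gamma_A$ vanish, so $L$ is Hamiltonian. Also $F_-(L)=0$, so $f_L=0$ almost everywhere on $\Omega$.

The maps $e^{tL}$ are now rotations that preserve $g_M$. By Eq.~\eqref{eq:grad}, $f_L=0$ almost everywhere outside $\Omega$ as well. Homogeneity gives $\nabla g(\vec n)\cdot L\vec n=0$ for almost all $\vec n\in\mathbb R^m$. Rotations preserve null sets. By Fubini's theorem, for almost every $\vec n$ the Lipschitz function $t\mapsto g(e^{tL}\vec n)$ has zero derivative at almost every $t$, and so is constant. By continuity it is constant for every $\vec n$. Thus $e^{tL}K=K$ for all real $t$, and $L\in\mathfrak g$.
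\end{proof}

\subsection{case study: a classical noise model}

For a two-qubit dynamics $\Lambda_t=\id+tL+o(t)$, the preceding results give
\begin{equation}
\Vd-\Vb=\frac{16}{33}\,t\sum_k\Tr J_k^\dagger J_k+o(t).
\label{eq:rate}
\end{equation}
The Hamiltonian drops out. Even a dissipator designed to prepare a Bell state initially disentangles more states than it entangles.

Consider the model of Ref.~\cite{ZhouJoynt}, in which the qubits $q=1,2$ are subject to independent random fields. The channel is a product, so $\Vb=0$. In the Markovian regime each qubit has a longitudinal rate $\Gamma_1^q$ and a transverse rate $\Gamma_2^q=\Gamma_1^q/2+\Gamma_\phi^q$. Then $\Tr L=-4\sum_q(\Gamma_1^q+2\Gamma_2^q)$, and
\begin{equation}
\Vd=\frac{32}{33}\,t\sum_{q}\big(\Gamma_1^q+\Gamma_\phi^q\big)+o(t).
\end{equation}
Reference~\cite{ZhouJoynt} found that a Bell state passes from ESD to HL behavior when the noise becomes pure dephasing. The initial death rate in the full state space shows no such transition: relaxation and dephasing enter with equal weights.

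Memory effects are covered by Eq.~\eqref{eq:det}. For pure dephasing with arbitrary dephasing functions $\zeta^q(t)$, put $z=|\zeta^1\zeta^2|$. Then $\det\Lambda_t=z^8$ and $\delta(\Lambda_t)=O(1-z)$, so
\begin{equation}
\Vd=\frac{32}{33}\,(1-z)+o(1-z)
\end{equation}
as $z\to1$. This holds at short times and also near any complete revival of coherence.

\section{$N$-party case: general entanglement classes}
\label{sec:N}

\subsection{positivity of the flux}

For a general class there is no reflection and no usable formula for the boundary. We use the invariance under local filters instead. The next lemma says, in effect, that the cone $C$ is nowhere a cylinder along its boundary with the entangled states.

\begin{lemma}
\label{lem:cyl}
Let $P\ne\id$ be a channel with $P^2=P$ that fixes a state $\tau\in\Int K$. Then the death set of $P$ is not empty.
\end{lemma}

\begin{proof}
We work with unnormalized Hermitian matrices. If the death set is empty, then
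\begin{equation}
\rho>0\ \text{ and }\ P\rho\in\Int C\quad\Longrightarrow\quad\rho\in C .
\label{eq:nodeath}
\end{equation}

\emph{Step 1: a fixed point on the boundary.} Choose $\rho'>0$ outside $C$. Since $\rho'$ dominates a positive multiple of $\tau>0$, we have $P\rho'>0$. By Eq.~\eqref{eq:nodeath}, $P\rho'\notin\Int C$. The segment from $\tau$ to $P\rho'$ thus contains a point $\tau_0\in\partial C$ with $P\tau_0=\tau_0>0$. Choose $\mu>0$ with $\tau>\mu I$ and $\tau_0>\mu I$. The set
\[
U=\{\rho:\ P\rho>\mu I,\ \|\rho-P\rho\|_\infty<\mu\},
\]
defined with the operator norm, is an open neighborhood of $\tau_0$.

\emph{Step 2: for $\rho\in U$, we have $\rho\in C$ if and only if $P\rho\in C$.} Write $Y=\rho-P\rho\in\ker P$. Suppose $P\rho\in C$. For $0<s\le1$ the matrix $(1-s)P\rho+s\tau+Y$ is positive definite, and its image under $P$ lies in $\Int C$. By Eq.~\eqref{eq:nodeath} it lies in $C$. Letting $s\to0$ gives $\rho\in C$.

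Suppose instead $P\rho\notin C$. Let $\tau_1$ be the point where the segment from $\tau$ to $P\rho$ leaves $C$. Then $P\tau_1=\tau_1>\mu I$, so $\tau_1\pm Y\in U$. By the case just treated, $\tau_1\pm Y\in C$. Let $W_1\ne0$ support $C$ at $\tau_1$, which means $\Tr W_1X\ge0$ for $X\in C$ and $\Tr W_1\tau_1=0$. Then $\Tr W_1Y=0$ and $\Tr W_1\tau>0$. Since $\tau_1$ lies strictly between $\tau$ and $P\rho$, we get
\[
\Tr W_1\rho=\Tr(W_1P\rho)<0 .
\]
Hence $\rho\notin C$.

\emph{Step 3: local filters.} Let $W\ne0$ support $C$ at $\tau_0$, and fix $Y\ne0$ in $\ker P$. Let $Q=Q_1\otimes\dots\otimes Q_N$ with all $Q_i$ near the identity. Then $\rho_Q=Q^{-1}\tau_0(Q^{-1})^\dagger$ lies in $U\cap C$. By Step 2, $\rho_Q\pm sY\in C$ for small $s>0$. Filtering back gives $\tau_0\pm sQYQ^\dagger\in C$, and therefore
\[
\Tr(WQYQ^\dagger)=0 .
\]
The left side is a polynomial in the real and imaginary parts of the entries of the $Q_i$. It vanishes on an open set, so it vanishes identically. Taking $Q=\ket x\bra y$ for product vectors $x,y$ gives
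\[
\bra xW\ket x\,\bra yY\ket y=0 .
\]
Product projectors span the Hermitian matrices, so $W=0$ or $Y=0$. This is a contradiction.
\end{proof}

The lemma has a consequence that needs no smallness assumption.

\begin{theorem}
\label{thm:fixed}
Let $\tau\in\Int K$, for example $\tau=I/d$.

(a) A channel that fixes $\tau$ has an empty death set if and only if it belongs to $G$.

(b) Let $\Lambda_t=e^{tL}$, where $L$ is a non-Hamiltonian Lindblad generator with $L\tau=0$. There is a nonempty open set of entangled states for which $T_0$ has positive lower density in $[0,\infty)$. If $\lim_{t\to\infty}\Lambda_t$ exists, each of these states lies in $\Int K$ at all sufficiently late times.
\end{theorem}

\begin{proof}
(a) Elements of $G$ have empty death sets. Conversely, let $\Lambda$ fix $\tau$ and have an empty death set. Put $Z=\Int M\setminus\Int K$. Every point of $Z$ is a limit of entangled states, so $\Lambda Z$ misses $\Int K$. Since $\Lambda$ fixes a full-rank state, it preserves $\Int M$. Hence $\Lambda Z\subset Z$. It follows that every limit of powers of $\Lambda$ maps $Z$ into the complement of $\Int K$.

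Let $P$ be the spectral projection of $\Lambda$ for the eigenvalues of modulus one. These eigenvalues are semisimple because the powers of $\Lambda$ are bounded. By simultaneous approximation of their phases, $\Lambda^{k_j}\to P$ for some $k_j\to\infty$ \cite{Wolf}. Thus $P$ is an idempotent channel that fixes $\tau$ and has an empty death set. Lemma~\ref{lem:cyl} gives $P=\id$.

Consequently $\Lambda^{k_j-1}\to\Lambda^{-1}$. So $\Lambda^{-1}$ is a channel, and $\Lambda$ is unitary. Both $\Lambda$ and $\Lambda^{-1}$ preserve $\Int M$ and map $Z$ into itself. Hence $\Lambda$ maps $\Int K$ onto itself, and $\Lambda\in G$.

(b) Let $P$ be the spectral projection of $L$ for the eigenvalues with zero real part. As in (a), it is a limit of the $\Lambda_t$, and so a channel that fixes $\tau$. Since $\Tr L<0$, we have $P\ne\id$. Take $\vec n$ in the death set of $P$, which is open in $M$ and is nonempty by Lemma~\ref{lem:cyl}.

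Then $\Lambda_t\vec n-\Lambda_tP\vec n\to0$. The function $t\mapsto\Lambda_tP\vec n$ is a trigonometric polynomial, hence almost periodic. It spends a set of times of positive lower density in any given ball around its initial value $P\vec n\in\Int K$. This proves the first claim. If $\Lambda_t$ converges, its limit is $P$, which proves the second.
\end{proof}

Part (a) extends the treatment of unital channels in Ref.~\cite{DDTN} from two qubits to all systems. Part (b) extends the limiting-state criterion of Refs.~\cite{TerraCunha,ZhouJoynt}. One stationary state in $\Int K$ is enough, even if other stationary states are entangled and nothing is known about the basins of attraction.

\begin{proposition}
\label{prop:pos}
Equation~\eqref{eq:pos} holds for every entanglement class. Hence $F(L)>0$ for every non-Hamiltonian Lindblad generator.
\end{proposition}

\begin{proof}
Let $\vec n=r\vec u$ be a point where $g$ is differentiable. Convexity and homogeneity give $\nabla g(\vec n)\cdot\vec n=1$ and $\nabla g(\vec n)\cdot\vec v\le g(\vec v)$ for every $\vec v$. Therefore
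\begin{equation}
f_{\Delta_A-\id}(\vec u)\ge1-g(\Delta_A\vec n)\ge0 .
\label{eq:sign}
\end{equation}
The last step holds because $\Delta_A$ is a mixture of local unitaries and so maps $K$ into itself.

The channel $\Delta_A$ is unital. It is not unitary, since by Eq.~\eqref{eq:Delta} it has the eigenvalue $-1/(d_i^2-1)$ for $i\in A$. By Theorem~\ref{thm:fixed}(a), some entangled state $s\vec u_0$, with $|\vec u_0|=1$, has $g(\Delta_A(s\vec u_0))<1$. Here $r(\vec u_0)<s\le r_M(\vec u_0)$, so $\vec u_0\in\Omega$. Since $\Delta_A$ is linear, $g(\Delta_A(r\vec u))<1$ at $\vec u=\vec u_0$, and by continuity on a neighborhood of $\vec u_0$. On this neighborhood the second inequality in Eq.~\eqref{eq:sign} is strict. Thus $\varphi_A>0$, and Lemma~\ref{lem:twirl} gives the last claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:linear} for every class. It remains to identify the symmetries in the cases of most interest.

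\begin{lemma}
\label{lem:sym}
Suppose that the pure states in $K$ are exactly the fully product vectors, or exactly the vectors that factor across at least one cut. Then the identity component of $G$ consists of the local unitaries.
\end{lemma}

The first case includes $S$ and the PPT states of two parties. The second includes the biseparable states. The first case is known for $S$ \cite{Friedland11}; we include a short argument.

\begin{proof}
Let $-i[H,\cdot\,]\in\mathfrak g$, so that $e^{-iHt}$ preserves the set of pure states of $K$. Write $H=\sum_AH_A$, where $H_A$ is a combination of Weyl operators with support $A$. We must show that $H_A=0$ for $|A|\ge2$.

Consider the first case. If the claim fails, choose $A$ with $|A|\ge2$ that is maximal under inclusion among the sets with $H_A\ne0$. Take product unit vectors $x,y$ with $y_i\perp x_i$ for $i\in A$ and $y_i=x_i$ otherwise. The vector $Hx$ is tangent at $x$ to the variety of product vectors. It is thus a sum of vectors that differ from $x$ in one factor, and $\bra yH\ket x=0$. Terms $H_B$ with $B\not\supset A$ do not contribute, so $\bra yH_A\ket x=0$ by maximality. The operators $\ket{x_i}\bra{y_i}$ with $y_i\perp x_i$ span the traceless matrices. Hence $H_A=0$, a contradiction.

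In the second case, the pure states of $K$ form a variety with one irreducible component for each cut. The group $e^{-iHt}$ is connected, so it preserves each component. Apply the first case to the two sides of each cut. It shows that $H_A=0$ whenever $A$ meets both sides. Every $A$ with $|A|\ge2$ does so for some cut.
\end{proof}

In particular, every dynamics that does not consist of local unitaries causes the sudden death of genuine multipartite entanglement on an open set of states. This is so even if the noise is arbitrarily weak and acts on only one party.

\subsection{GHZ and W states}

Reference~\cite{ZhouJoynt} showed that the negativity of $N$-qubit GHZ and W states has no sudden death under independent dephasing. This is consistent with Theorem~\ref{thm:main}, because the corresponding dynamical subspaces have zero volume in $M$. Let each qubit dephase at the rate $\Gamma_\phi$, so that $J_i=\sqrt{\Gamma_\phi/2}\,Z_i$, with $Z_i$ the Pauli operator on qubit $i$. By Lemma~\ref{lem:flux} and Theorem~\ref{thm:ppt}, the fraction of states whose negativity across a given cut has died by time $t$ is
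\begin{equation}
\Vd=4^{N-1}\,p\,N\,\Gamma_\phi\,t+o(t),
\end{equation}
for fixed $N$, where $p$ is the PPT fraction for that cut.

The example shows that Theorem~\ref{thm:main} cannot be transferred to an arbitrary dynamical subspace. Two other features of the results are also necessary. First, mixed initial states must be admitted. Amplitude damping of one qubit of a pair multiplies the concurrence of every pure state by the same positive factor \cite{Konrad08}, so no pure state dies. Second, the restriction $\delta(\Lambda)\le\delta_0$ in Theorem~\ref{thm:linear} cannot be dropped. A channel that outputs a fixed entangled state has an empty death set. A dynamics can reach such a channel only by passing through channels that cause ESD.

\section{summary}
\label{sec:summary}

We have shown that local unitary evolution is the only dynamics of a finite-dimensional composite system that spares every entangled state from sudden death. Any other dynamics places an open set of initial states in the ESD class, and does so arbitrarily soon after it leaves the local unitary group. This proves the conjecture of Ref.~\cite{DDTN}. It also replaces ``possible'' by ``unavoidable'' for the ESD class in the criterion of Ref.~\cite{ZhouJoynt}, when all initial states are admitted. The statement holds for any number of parties and for every entanglement class, with the symmetry group of the class in place of the local unitaries.

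The volume of the dying states is of the same order as the distance of the channel from that group. The net flux into the class is a positive linear combination of the noise rates. For PPT states it depends only on the trace of the generator, with the coefficient $4/33$ for two qubits. A convergent dissipative semigroup with one stationary state in the interior of the class causes permanent death on an open set.

The constants in Theorem~\ref{thm:linear} come from a compactness argument, and we have no explicit values for them. Their dependence on $N$, and the values of $\varphi_A$ for classes other than the PPT states, remain to be determined.

\end{document}
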